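\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{q}[theorem]{Question}
\numberwithin{equation}{section}

\title{Trace inequalities for potentials on mixed-norm Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the measures $\mu$ for which a Riesz or heat potential maps $L^{(p_1,\dots,p_m)}$ into $L^r(\mu)$. An explicit condition on the measures of balls is necessary and sufficient precisely when the order of the potential is below a threshold determined by the exponents $p_i<r$. In the remaining cases we give criteria in terms of testing conditions and Wolff potentials. We also find the sharp Hausdorff dimension of the set where such a potential can be infinite.
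\end{abstract}

\maketitle

\section{Introduction}

The trace problem asks for which measures $\mu$ the potentials of $L^p$ functions belong to $L^r(\mu)$. For the Riesz potential it was solved by Adams \cite{Adams} when $p<r$, by Kerman and Sawyer \cite{KS} when $p=r$, and by Cascante, Ortega and Verbitsky \cite{COV} when $p>r$. Their answers are, respectively, a growth condition on balls, a testing condition, and the integrability of a Wolff potential. There are also capacitary criteria, which go back to Maz'ya; see \cite{AH}. Parabolic versions are due to Nguyen \cite{Nguyen} and to Shi and Xiao \cite{SX}.

Here we study this problem for data in a mixed-norm space \cite{BP}, such as the space $L^q_tL^p_x$ of parabolic regularity theory. The mixed-norm results known to us concern special measures or sufficient conditions. Lebesgue measure is treated in \cite{AB,CS}, and coordinate hyperplanes in \cite{JS}. Krylov \cite{Krylov} obtains related embeddings under Morrey assumptions. Jiang, Xiao, Yang and Zhai \cite{JXYZ} estimate the $L^q_tL^p_x$ capacities of balls, and give a bound for the dimension of blow-up sets which they note to be sharp for $p=q$. We are not aware of an earlier characterization for general measures when $r\le\max_ip_i$. In this range $r$ may lie between the exponents, so that different variables fall under different classical theorems.

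Let us fix the setting. Write $\R^n=\R^{n_1}\times\dots\times\R^{n_m}$ and $x=(x_1,\dots,x_m)$. Given $a_1,\dots,a_m\ge1$, put
$$
|x|:=\max_i|x_i|_\infty^{1/a_i},\qquad d_i:=a_in_i,\qquad d:=d_1+\dots+d_m .
$$
Open balls $B(x,\rho)$, distances and Hausdorff dimension refer to the metric $|x-x'|$. The mixed norm $\|f\|_{\vec p}=\|f\|_{p_1,\dots,p_m}$ is computed by taking first the $L^{p_1}$ norm in $x_1$, then the $L^{p_2}$ norm in $x_2$, and so on. Throughout,
$$
p_1,\dots,p_m,r\in(1,\infty),\qquad \alpha>0,\qquad \gamma:=\sum_{i=1}^m\frac{d_i}{p_i}-\alpha>0 .
$$
We write $X:=L^{(p_1,\dots,p_m)}$ and $X':=L^{(p_1',\dots,p_m')}$. Let $Tf:=K*f$, where $K$ is a Borel function such that, for some $C_K<\infty$,
\begin{equation}\label{kernel}
0\le K(x)\le C_K|x|^{\alpha-d},\qquad \int_{B(0,\rho)}K\ud x\ge C_K^{-1}\rho^\alpha\quad(\rho>0).
\end{equation}
The Riesz kernel is of this type, with all $a_i=1$. So is the fundamental solution of $\partial_t+(-\Delta)^{\alpha/2}$, $0<\alpha\le2$, with $m=2$, $x_2=t$ and $(a_1,a_2)=(1,\alpha)$. (The requirement $a_i\ge1$ is only a normalization, since $\alpha$ and all $a_i$ may be multiplied by a common factor.)

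For a locally finite Borel measure $\mu\ge0$, let $\N=\N(\mu)\in[0,\infty]$ be the best constant in
\begin{equation}\label{trace}
\|Tf\|_{L^r(\mu)}\le\N\|f\|_X,\qquad f\ge0 .
\end{equation}
The first result involves the quantities
$$
S:=\{i:p_i<r\},\qquad \sigma:=\sum_{i\in S}\frac{d_i}{p_i}-\alpha,\qquad
\beta:=r\sigma+\sum_{i\notin S}d_i,\qquad \frac1{s_i}:=\Big(1-\frac r{p_i}\Big)_+ .
$$

\begin{theorem}\label{thm:main}
Let $r>\min_ip_i$, and suppose that $r$ is either different from every $p_i$ or equal to $\max_ip_i$. Let $j:=\max S$ and
\begin{equation}\label{defA}
\A:=\Big\|\sup_{\rho>0}\rho^{-\beta}\big\|\mu(B(\cdot,\rho))\big\|_{s_1,\dots,s_j}\Big\|_{s_{j+1},\dots,s_m},
\end{equation}
where the inner norm acts on $x_1,\dots,x_j$ and the outer one on the remaining variables, if any.
\begin{enumerate}
\item[(i)] If $\sigma>0$, then $\N^r\simeq\A$ for every $\mu$.
\item[(ii)] If $\sigma\le0$, then $\A\lesssim\N^r$, but there is a finite measure with $\A<\infty$ and $\N=\infty$.
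\end{enumerate}
\end{theorem}

For $r\ge\max_ip_i$ the condition $\A<\infty$ is Adams's condition $\mu(B(x,\rho))\lesssim\rho^{r\gamma}$. This is the expected answer if $r>\max_ip_i$. In contrast with the unmixed case, it is also sufficient at $r=\max_ip_i$ as long as $\sigma>0$. As an example with intermediate $r$, let $p<r<q$ and $p<n_1/2$. Then the heat potential maps $L^q_tL^p_x$ into $L^r(\mu)$ if and only if
$$
t\mapsto\sup_{x\in\R^{n_1},\,\rho>0}\frac{\mu(B((x,t),\rho))}{\rho^{2+r(n_1/p-2)}}\quad\text{belongs to }L^{q/(q-r)}(\R).
$$

\begin{cor}\label{cor:dim}
As $f\ge0$ ranges over $X$, the largest Hausdorff dimension of the set $\{Tf=\infty\}$ is
$$
D:=\max\Big\{\sum_i\delta_i:\ 0\le\delta_i\le d_i,\ \sum_i\frac{\delta_i}{p_i}=\gamma\Big\}.
$$
\end{cor}

For $\partial_t+(-\Delta)^{\alpha/2}$ with $\alpha<2$ and data in $L^q_tL^p_x$, the upper bound in \cite{JXYZ} is $n_1-\alpha(\min(p,q)-1)$. The corollary shows that this is attained if $p\le\min(q,n_1/\alpha)$. In all other cases with $p\neq q$ the true value is smaller: it is $n_1-\alpha p/q'$ if $q<p$, and $\alpha-q(\alpha-n_1/p)$ if $n_1/\alpha<p<q$.

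The second theorem has no restriction on $\sigma$. Let $\D_k$, $k\in\Z$, consist of the products $Q=Q_1\times\dots\times Q_m$ of standard half-open dyadic cubes $Q_i\subset\R^{n_i}$ with side length $2^{-\lceil ka_i\rceil}$. We call these products cubes of generation $k$, and put $\ell(Q):=2^{-k}$ and $\D:=\bigcup_k\D_k$. Let $Q^*$ be the open $\ell(Q)$-neighbourhood of $Q$. For a measure $\nu$ set
$$
T^*\nu(x):=\int K(x'-x)\ud\nu(x'),\qquad [\nu]_Q:=\ell(Q)^\alpha\frac{\nu(Q)}{|Q|},
$$
and define
$$
h_Q:=\mu(Q)^{-1/r'}1_{Q^*}T^*(1_Q\mu).
$$
Cubes with $\mu(Q)=0$ are omitted whenever we divide by $\mu(Q)$.

When $m=2$ we write $(p_1,p_2)=(p,q)$ and $t=x_2$. A \emph{weight} is a Borel function $w\colon\R^{n_2}\to(0,\infty)$. Put $c_Q(w):=[\mu]_Q^{p'}|Q_1|\int_{Q_2}w\ud t$ and
$$
\W(w):=
\begin{cases}
\displaystyle\Big\|\sum_{Q\in\D}\frac{c_Q(w)}{\mu(Q)}1_Q\Big\|_{L^{r(p-1)/(p-r)}(\mu)},& r<p,\\[3ex]
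\displaystyle\sup_{Q\in\D}\frac1{\mu(Q)}\sum_{Q'\subset Q}c_{Q'}(w),& r=p.
\end{cases}
$$
For $w=1$ these are dyadic forms of the quantities in \cite{COV} and \cite{KS}.

\begin{theorem}\label{thm:testing}
For all exponents, $\N$ is comparable to the best constant $\T$ in
\begin{equation}\label{testing}
\Big\|\sup_{Q\in\D}z_Qh_Q\Big\|_{X'}\le\T\|z\|_{\ell^{r'}(\D)},\qquad z_Q\ge0.
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item[(a)] If $r\ge\max_ip_i$, then $\N\simeq\sup_Q\|h_Q\|_{X'}$.
\item[(b)] If $m=2$, $p<r<q$ and $1/\kappa:=1/r-1/q$, then
$$
\N\simeq\sup\Big(\sum_{Q\in\D}\|1_{E_Q}(t)h_Q\|_{X'}^\kappa\Big)^{1/\kappa},
$$
where the supremum is over pairwise disjoint Borel sets $E_Q\subset\R^{n_2}$.
\item[(c)] If $m=2$ and $r\le p$, then $\N^{p'}$ is comparable to
$$
\sup_w\W(w)\ \text{ if }q<p,\qquad \W(1)\ \text{ if }q=p,\qquad \inf_w\W(w)\ \text{ if }q>p,
$$
where $w$ ranges over the weights with $\int w^{q(p-1)/(p-q)}\ud t\le1$.
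\end{enumerate}
\end{theorem}

Parts (a)--(c) cover $L^q_tL^p_x$ for all $p,q,r\in(1,\infty)$. In Section \ref{discussion} we explain why an optimization appears in (c), and we indicate what is less complete for $m\ge3$.

The proof of Theorem \ref{thm:main} has two ingredients. One is a Carleson embedding theorem for mixed norms with exponents on both sides of $1$. For its necessity part we attach to each stopping cube an extremal function of the mixed-norm H\"older inequality; test functions of this kind were used by Hyt\"onen and Vuorinen \cite{HV}. The other is an inequality in the manner of Hedberg \cite{Hedberg}, which bounds the potential at \emph{every} point by a single term of another dyadic potential. It is here that the sign of $\sigma$ matters.

The constants implicit in $\lesssim$ and $\simeq$ depend only on the exponents, the numbers $n_i$, $a_i$, $\alpha$, and $C_K$. All functions are Borel and defined everywhere.

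\section{Discretization and a Carleson embedding}\label{embedding}

We shall use without comment that $|Q_i|\simeq\ell(Q)^{d_i}$, that $Q\subset B(x,\ell(Q))$ for $x\in Q$, and that each factor $Q_i$ determines the generation of $Q$. The cube of $\D_k$ containing $x$ is $Q^k(x)$. Averages with respect to Lebesgue measure and $\mu$ are written $\langle\cdot\rangle_Q$ and $\langle\cdot\rangle_Q^\mu$.

Let $M$ be the uncentred maximal operator over balls, in $\R^n$ or in a product of some of its factors. By a theorem of Bagby \cite{Bagby}, the Hardy--Littlewood maximal operator in any one of the variables $x_i$ is bounded on every mixed-norm space with all exponents in $(1,\infty)$. Since $M$ is dominated by a composition of such operators, it has the same property.

The first lemma is the Muckenhoupt--Wheeden inequality \cite{MW} in the form that we need.

\begin{lem}\label{discrete}
For $f\ge0$ we have, at every point,
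\begin{equation}\label{upper}
Tf\lesssim\sum_{Q\in\D}\ell(Q)^\alpha\big(\inf_QMf\big)1_Q .
\end{equation}
If $\nu\ge0$ is locally finite and $1\le s\le\infty$, then
\begin{equation}\label{MW}
\|T^*\nu\|_{X'}\simeq\Big\|\Big(\sum_{Q\in\D}[\nu]_Q^s1_Q\Big)^{1/s}\Big\|_{X'} .
\end{equation}
\end{lem}

\begin{proof}
The upper bound in \eqref{kernel} gives $Tf(x)\lesssim\sum_k2^{-k\alpha}\langle f\rangle_{B(x,2^{-k})}$, and hence \eqref{upper}.

Let $\nu^*:=\sup_Q[\nu]_Q1_Q$. For every $Q$,
$$
\sum_{Q'\subset Q}\ell(Q')^\alpha\nu(Q')\lesssim\ell(Q)^\alpha\nu(Q)\le\int_Q\nu^*\ud x .
$$
Take a finite family of cubes, apply this to the maximal members with $\inf_QMf>\lambda$, and integrate over $\lambda>0$. Letting the family increase to $\D$, we get
$$
\sum_Q\ell(Q)^\alpha\nu(Q)\inf_QMf\lesssim\int Mf\cdot\nu^*\ud x\lesssim\|f\|_X\|\nu^*\|_{X'} .
$$
Up to a constant, the left side dominates both $\int fT^*\nu\ud x$ and $\int f\sum_Q[\nu]_Q1_Q\ud x$. Thus both sides of \eqref{MW} are $\lesssim\|\nu^*\|_{X'}$, and the right side is clearly at least $\|\nu^*\|_{X'}$. Finally, the lower bound in \eqref{kernel} gives
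\begin{equation}\label{lower}
\int_{Q^*}T^*(1_Q\nu)\ud x\gtrsim\ell(Q)^\alpha\nu(Q).
\end{equation}
Hence $\nu^*\lesssim M(T^*\nu)$, and $\|\nu^*\|_{X'}\lesssim\|T^*\nu\|_{X'}$.
\end{proof}

By duality, $\N$ is the best constant in $\|T^*(g\mu)\|_{X'}\le\N\|g\|_{L^{r'}(\mu)}$, $g\ge0$. Using \eqref{MW} with $s=1$ and dualizing back, we obtain
\begin{equation}\label{dyadictrace}
\Big\|\sum_Q\ell(Q)^\alpha\langle f\rangle_Q1_Q\Big\|_{L^r(\mu)}\lesssim\N\|f\|_X .
\end{equation}

We turn to the embedding theorem. Its unmixed counterparts are the theorems of Duren \cite{Duren}, for an exponent below $1$, and of Luecking \cite{Luecking}, for an exponent above $1$.

\begin{prop}\label{carleson}
Let $\vec b\in(0,\infty)^m$ with $\min_ib_i<1$, and let $j$ be the last index with $b_j<1$. Put
$$
1/s_i:=(1-1/b_i)_+,\qquad \theta:=\sum_id_i(1/b_i-1)_+,\qquad y:=(x_{j+1},\dots,x_m).
$$
Given numbers $c_Q\ge0$, define
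$$
c_k:=\sum_{Q\in\D_k}\frac{c_Q}{|Q|}1_Q,\qquad
\Gamma_k(y):=2^{k\theta}\|c_k(\cdot,y)\|_{s_1,\dots,s_j},\qquad \Gamma:=\sup_{k\in\Z}\Gamma_k .
$$
Then the best constant in
\begin{equation}\label{emb}
\sum_{Q\in\D}c_Q\inf_Qh\le\mathcal C\|h\|_{\vec b},\qquad h\ge0,
\end{equation}
satisfies $\mathcal C\lesssim\|\Gamma\|_{s_{j+1},\dots,s_m}$. The reverse estimate holds if $b_i>1$ for all $i>j$.
\end{prop}

\begin{proof}
\emph{The upper bound.} This part is an embedding of Jawerth type \cite{Jawerth}. Let $h_k(x):=\inf_{Q^k(x)}h$. Since $s_i'=\max(b_i,1)$, H\"older's inequality bounds the left side of \eqref{emb} by
\begin{equation}\label{holder}
\int\Gamma(y)\sum_k2^{-k\theta}\|h_k(\cdot,y)\|_{s_1',\dots,s_j'}\ud y .
\end{equation}
Fix $y$ and let $H(x_j):=\|h(\cdot,x_j,y)\|_{b_1,\dots,b_{j-1}}$. If $b_i<1$ and a function $u$ on $\R^{n_i}$ is constant on the cubes of generation $k$, then $\|u\|_1\lesssim2^{kd_i(1/b_i-1)}\|u\|_{b_i}$, because $\ell^{b_i}\subset\ell^1$. We use this for each $i<j$ with $b_i<1$. As $h_k\le h$, and $h_k$ is constant in $x_j$ on the cubes of generation $k$, it follows that
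$$
\sum_k2^{-k\theta}\|h_k(\cdot,y)\|_{s_1',\dots,s_j'}\lesssim\sum_P|P|^{1/b_j}\inf_PH,
$$
where $P$ runs over the cubes of all generations in $\R^{n_j}$.

Let $E\subset\R^{n_j}$. The cubes $P\subset E$ of a given measure $v$ contribute at most $|E|v^{1/b_j-1}$ to $\sum_{P\subset E}|P|^{1/b_j}$, and there are none unless $v\le|E|$. So this sum is $\lesssim|E|^{1/b_j}$, and
$$
\sum_P|P|^{1/b_j}\inf_PH\lesssim\sum_{l\in\Z}\big(2^{lb_j}|\{H>2^l\}|\big)^{1/b_j}\lesssim\|H\|_{b_j}.
$$
We insert this in \eqref{holder} and apply H\"older's inequality in $y$.

\emph{Test functions.} For the reverse estimate we may assume, by monotone convergence, that only finitely many $c_Q$ are non-zero. Let $R$ be a cube of generation $k$ in the $y$-space. The functions $c_k(\cdot,y)$ and $\Gamma_k(y)=:\Gamma_R$ do not depend on $y\in R$. We claim that there is $\psi_R(x_1,\dots,x_j)\ge0$, constant on the cubes of generation $k$, with
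\begin{equation}\label{extremal}
\|\psi_R\|_{b_1,\dots,b_j}\le1,\qquad \int\psi_R\,c_k(\cdot,y)\ud x_1\cdots\ud x_j\gtrsim\Gamma_R\quad(y\in R).
\end{equation}
To see this, let $u_1:=c_k(\cdot,y)$ and $u_{i+1}:=\|u_i\|_{L^{s_i}(\mathrm dx_i)}$. For fixed $x_{i+1},\dots,x_j$, choose a function $\psi_i$ of $x_i$ with unit $L^{b_i}$ norm as follows. If $b_i>1$, it is a multiple of $u_i^{s_i-1}$. If $b_i\le1$, it is a multiple of the indicator of a cube of generation $k$ on which $u_i$ is largest. (If $u_i$ vanishes identically, take $\psi_i=0$.) The same choice is made for all $x_{i+1},\dots,x_j$ in one cube of generation $k$. Then
$$
\int\psi_iu_i\ud x_i\simeq2^{kd_i(1/b_i-1)_+}u_{i+1},
$$
so $\psi_R:=\psi_1\cdots\psi_j$ satisfies \eqref{extremal}. If $j=m$, there is no variable $y$, and testing \eqref{emb} with this function for each $k$ finishes the proof.

\emph{Stopping cubes.} Let $j<m$. We build a finite family $\mathscr R$, starting from the maximal cubes with $\Gamma_R>0$. The children of $R\in\mathscr R$ are the maximal cubes $R'\subsetneq R$ with $\Gamma_{R'}>4\Gamma_R$, and these are added to $\mathscr R$. Then $\Gamma\le4\sum_{R\in\mathscr R}\Gamma_R1_R$. Let $E(R)$ be the part of $R$ outside its children. These sets are pairwise disjoint. Call $R$ \emph{good} if $|E(R)|\ge|R|/2$.

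Take $\phi\ge0$ with $\|\phi\|_{b_{j+1},\dots,b_m}=1$, and put $\phi_R:=\inf_RM\phi$ and $t_R:=\Gamma_R\phi_R|R|$. Note that $\phi_{R'}\ge\phi_R$ if $R'\subset R$. Hence, if $R$ is not good, the sum of $t_{R'}$ over its children is at least $2t_R$. The cubes that are not good therefore carry at most half of $\sum_{\mathscr R}t_R$, and
\begin{equation}\label{good}
\int\Gamma\phi\ud y\lesssim\sum_{R\in\mathscr R}t_R\le2\sum_{R\text{ good}}t_R .
\end{equation}

Let $h:=\max_{R\text{ good}}\phi_R\,\psi_R\otimes1_R$. By \eqref{extremal}, the cubes $Q$ with $Q_{j+1}\times\dots\times Q_m=R$, where $R$ is good, contribute $\gtrsim t_R$ to the left side of \eqref{emb}. In view of \eqref{good}, it only remains to check that $\|h\|_{\vec b}\lesssim1$. With $\eta:=\min_ib_i$, the triangle inequality for the exponents $b_i/\eta$ gives
$$
\|h(\cdot,y)\|_{b_1,\dots,b_j}^\eta\le\sum_{R\text{ good}}\phi_R^\eta1_R(y).
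$$
If $v\ge0$ has norm one in the dual of $L^{(b_{j+1}/\eta,\dots,b_m/\eta)}$, then
$$
\sum_{R\text{ good}}\phi_R^\eta\int_Rv\ud y\lesssim\sum_{R\text{ good}}\phi_R^\eta|E(R)|\inf_RMv\le\int(M\phi)^\eta Mv\ud y\lesssim1 .
$$
The last step uses $b_i>1$ for $i>j$. Thus $\|h\|_{\vec b}\lesssim1$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:dim}}

Proposition \ref{carleson} controls the $\ell^r$ norm of the terms in \eqref{upper}, whereas we need their sum. The next lemma closes this gap, at the price of slightly increasing the exponents that are below $r$.

\begin{lem}\label{pointwise}
Suppose that $\sigma>0$ and $0<\eps<1$. Let $\tilde\alpha:=(1-\eps)\alpha-\eps\sigma$. Let $\tilde p_i:=p_i/(1-\eps)$ for $i\in S$, and $\tilde p_i:=p_i$ for $i\notin S$. For every $0\le f\in X$ there is $F\ge0$ such that $\|F\|_{\tilde p_1,\dots,\tilde p_m}\lesssim\|f\|_X$ and
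$$
Tf(x)\lesssim_\eps\sup_{Q\ni x}\ell(Q)^{\tilde\alpha}\inf_QF\qquad\text{for every }x\in\R^n .
$$
\end{lem}

\begin{proof}
We may assume that $\|f\|_X>0$. Let $g:=Mf>0$. Let $U$ be the mixed norm of $g$ in the variables $x_i$, $i\in S$, taken with the exponents $p_i$ in their original order. We regard $U$ as a function on $\R^n$ which is independent of these variables. Let $e_i:=\infty$ for $i\in S$ and $e_i:=p_i$ otherwise.

Every exponent indexed by $S$ is smaller than every other exponent. By Minkowski's inequality, moving a smaller exponent inside a larger one does not increase a mixed norm. Hence $\|U\|_{\vec e}\le\|g\|_X$. By H\"older's inequality, $F:=U^\eps g^{1-\eps}$ satisfies
$$
\|F\|_{\tilde p_1,\dots,\tilde p_m}\le\|U\|_{\vec e}^\eps\|g\|_X^{1-\eps}\lesssim\|f\|_X .
$$

Fix $x$, let $\lambda$ be the supremum in the statement, and assume that $\lambda<\infty$. Put
$$
u_k:=2^{-k\alpha}\inf_{Q^k(x)}g,\qquad V_k:=2^{k\sigma}\inf_{Q^k(x)}U\in(0,\infty).
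$$
On any cube $Q$ we have $U\ge(\inf_Qg)\prod_{i\in S}|Q_i|^{1/p_i}$, and therefore $u_k\lesssim V_k$. The definition of $\tilde\alpha$ gives $V_k^\eps u_k^{1-\eps}\le\lambda$. Moreover $V_{k+1}\ge2^\sigma V_k$. Thus \eqref{upper} and two geometric series give
$$
Tf(x)\lesssim\sum_ku_k\lesssim\sum_{k:V_k\le\lambda}V_k+\sum_{k:V_k>\lambda}\lambda\Big(\frac\lambda{V_k}\Big)^{\eps/(1-\eps)}\lesssim_\eps\lambda .
$$
\end{proof}

\subsection*{Sufficiency}
Let $\sigma>0$, and fix $\eps$ so small that $\tilde p_i<r$ for all $i\in S$. By Lemma \ref{pointwise},
$$
\int(Tf)^r\ud\mu\lesssim\sum_Q\ell(Q)^{\tilde\alpha r}\mu(Q)\inf_QF^r .
$$
We apply Proposition \ref{carleson} with $b_i=\tilde p_i/r$ and $c_Q=\ell(Q)^{\tilde\alpha r}\mu(Q)$. The index $j$ and the exponents $s_i$ are those of Theorem \ref{thm:main}. Since $\sum_{i\in S}d_i/\tilde p_i-\tilde\alpha=\sigma$, we have $\theta+d-\tilde\alpha r=\beta$. Consequently
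\begin{equation}\label{Gamma}
\Gamma_k\simeq2^{k\beta}\big\|\mu(Q^k(\cdot))\big\|_{s_1,\dots,s_j}.
\end{equation}
As $Q^k(x)\subset B(x,2^{-k})$, we obtain $\int(Tf)^r\ud\mu\lesssim\A\|f\|_X^r$.

\subsection*{Necessity}
Here the sign of $\sigma$ plays no role. If $r=\max_ip_i$, then all $s_i=\infty$ and $\beta=r\gamma$. In this case $\A\lesssim\N^r$ follows by taking $f=1_{B(x,2\rho)}$ in \eqref{trace}, since $Tf\gtrsim\rho^\alpha$ on $B(x,\rho)$.

Otherwise $p_i>r$ for all $i>j$. By \eqref{dyadictrace} with $f=h^{1/r}$,
$$
\sum_Q\ell(Q)^{\alpha r}\mu(Q)\inf_Qh\le\int\Big(\sum_Q\ell(Q)^\alpha\langle f\rangle_Q1_Q\Big)^r\ud\mu\lesssim\N^r\|h\|_{\vec p/r}.
$$
The reverse estimate in Proposition \ref{carleson} yields $\|\Gamma\|_{s_{j+1},\dots,s_m}\lesssim\N^r$, where \eqref{Gamma} holds by the same computation with $\eps=0$.

If $2^{-k-1}<\rho\le2^{-k}$, then $B(x,\rho)$ is covered by the cubes $Q^k(x+v)$, where $v$ runs over a bounded number of vectors that are independent of $x$ and satisfy $|v|\lesssim2^{-k}$. The inner norm in \eqref{defA} is translation invariant, and $\Gamma_k$ is constant on the cubes of generation $k$. So the supremum in \eqref{defA} is $\lesssim M\Gamma$, or $\lesssim\Gamma$ if $j=m$. Since $1<s_i<\infty$ for $i>j$, we conclude that $\A\lesssim\N^r$.

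\subsection*{Product Cantor sets}
The following construction serves both for the counterexample and for the corollary. Let $0\le\delta_i\le d_i$ and $\sum_i\delta_i/p_i=\gamma$. Put $\delta:=\sum_i\delta_i$ and $\tau_i:=d_i-\delta_i$, so that $\sum_i\tau_i/p_i=\alpha$. Let $C_i\subset[0,1]^{n_i}$ be a compact Ahlfors regular set of Euclidean dimension $\delta_i/a_i$, namely a point, a self-similar Cantor set or the whole cube. Then $C:=\prod_iC_i$ is Ahlfors regular of dimension $\delta$ in our metric. For $k\ge-1$, its open $2^{-k}$-neighbourhood is a product $\Omega_k=\prod_i\Omega_{k,i}$ with $|\Omega_{k,i}|\simeq2^{-k\tau_i}$.

Let $l$ be the last index with $\tau_l>0$. If $\vec b\in[1,\infty]^m$, $b_l<\infty$ and $z_k\ge0$, then
\begin{equation}\label{cantor}
\Big\|\sum_{k\ge-1}z_k2^{k\sum_i\tau_i/b_i}1_{\Omega_k}\Big\|_{\vec b}\lesssim\|z\|_{\ell^{b_l}} .
\end{equation}
Indeed, the variables after $x_l$ stay in a bounded set. By the triangle inequality, the norm in the first $l-1$ variables is $\lesssim\sum_kz_k2^{k\tau_l/b_l}1_{\Omega_{k,l}}(x_l)$. On $\Omega_{k,l}\setminus\Omega_{k+1,l}$ this equals
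$$
2^{k\tau_l/b_l}\sum_{k'\le k}z_{k'}2^{-(k-k')\tau_l/b_l}.
$$
Since $|C_l|=0$, Young's inequality for sequences gives \eqref{cantor}.

\subsection*{The counterexample}
Let $\sigma\le0$. As $\gamma>0$, there is $\tau\in[0,1)$ such that the choice $\tau_i=d_i$ for $i\in S$, and $\tau_i=\tau d_i$ for $i\notin S$, satisfies $\sum_i\tau_i/p_i=\alpha$. Then $\sigma=-\sum_{i\notin S}\tau_i/p_i$, and
$$
\beta-\delta=\sum_i\frac{\tau_i}{s_i},\qquad \beta-\sum_i\frac{d_i}{s_i}=r\gamma,\qquad\beta<d .
$$
For $L\ge1$, let $\mu_L$ be normalized Lebesgue measure on $\Omega_L$, and let $f:=\sum_{k=0}^{L-1}2^{k\alpha}1_{\Omega_k}$. By \eqref{kernel}, $Tf\gtrsim L$ on $\Omega_L$. By \eqref{cantor}, $\|f\|_X\lesssim L^{1/p_l}$. Hence
\begin{equation}\label{Nlarge}
\N(\mu_L)^r\gtrsim L^{r-r/p_l}.
\end{equation}

To estimate $\A(\mu_L)$ it suffices to consider the functions $G_k:=2^{k\beta}\mu_L(B(\cdot,2^{-k}))$, $k\in\Z$. For $k<0$ we have $\|G_k\|_{\vec s}\lesssim2^{kr\gamma}$. For $k>L$ we have $G_k\lesssim2^{k(\beta-d)}|\Omega_L|^{-1}1_{\Omega_{L-1}}$, and thus $\|G_k\|_{\vec s}\lesssim2^{-(k-L)(d-\beta)}$. These two ranges contribute $O(1)$ to $\A(\mu_L)$. For $0\le k\le L$, the regularity of $C$ gives
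$$
G_k\lesssim2^{k\sum_i\tau_i/s_i}1_{\Omega_{k-1}},\qquad\text{so that}\quad\|G_k\|_{\vec s}\lesssim1 .
$$
If $s_i=\infty$ for all $i>j$, the second estimate shows that $\A(\mu_L)\lesssim1$. If $\tau=0$, then $\sum_i\tau_i/s_i=0$, and the first estimate shows the same. In the remaining case $l=m$ and $p_m>r$, and \eqref{cantor} gives
$$
\A(\mu_L)\lesssim1+\Big\|\sum_{k=0}^LG_k\Big\|_{\vec s}\lesssim L^{1-r/p_m}.
$$
Comparing with \eqref{Nlarge}, we see that $\N(\mu_L)^r/\A(\mu_L)\to\infty$ in all cases. Choose $L_k$ for which this ratio exceeds $4^k$, and let $\mu:=\sum_{k\ge1}2^{-k}\mu_{L_k}/\A(\mu_{L_k})$. This measure is finite, since $\A(\mu_L)\gtrsim1$. It satisfies $\A(\mu)\le1$ and $\N(\mu)=\infty$. Theorem \ref{thm:main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor:dim}]
Choose the $\delta_i$ with $\delta=D$, and let $f:=\sum_{k\ge1}k^{-1}2^{k\alpha}1_{\Omega_k}$. Then $f\in X$ by \eqref{cantor}, and $Tf=\infty$ on $C$ by \eqref{kernel}. So a dimension of at least $D$ occurs.

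For the upper bound, let $p_*$ be the smallest number with $\sum_{p_i\le p_*}d_i/p_i>\alpha$. For $r$ slightly larger than $p_*$ we have $S=\{i:p_i\le p_*\}$, and Theorem \ref{thm:main}(i) applies. By the minimality of $p_*$, we have $0<p_*\sigma\le\sum_{p_i=p_*}d_i$. We can thus take $\delta_i=0$ for $p_i<p_*$, $\delta_i=d_i$ for $p_i>p_*$, and $\sum_{p_i=p_*}\delta_i=p_*\sigma$ in the definition of $D$. This shows that $\lim_{r\downarrow p_*}\beta\le D$.

Suppose that the Borel set $\{Tf=\infty\}$ has dimension greater than $\beta$. Frostman's lemma, valid for Borel sets in complete separable metric spaces \cite{Howroyd}, gives a non-zero compactly supported measure $\mu$ on this set with $\mu(B(x,\rho))\le\rho^\beta$. For $\rho\le1$, the functions $\rho^{-\beta}\mu(B(\cdot,\rho))$ are bounded by the indicator of one bounded set. For $\rho>1$, their $L^{\vec s}$ norms are $O(\rho^{-r\gamma})$. Hence $\A<\infty$ and $Tf\in L^r(\mu)$, a contradiction. Now let $r\downarrow p_*$.
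\end{proof}

\section{Proof of Theorem \ref{thm:testing}}

We denote by $M_\mu$ the maximal operator associated with $\D$ and $\mu$. It is bounded on $L^s(\mu)$ for $1<s\le\infty$. We also use the dyadic Carleson embedding theorem: for $1<s<\infty$, the best constant in $\sum_Qc_Q(\langle g\rangle^\mu_Q)^s\le C\|g\|^s_{L^s(\mu)}$ is comparable to $\sup_Q\mu(Q)^{-1}\sum_{Q'\subset Q}c_{Q'}$.

\subsection*{The testing condition and part (a)}
Given $z$, the function $g:=\sup_Qz_Q\mu(Q)^{-1/r'}1_Q$ satisfies $\|g\|_{L^{r'}(\mu)}\le\|z\|_{\ell^{r'}}$ and $\sup_Qz_Qh_Q\le T^*(g\mu)$. Thus $\T\le\N$.

Conversely, let $0\le g\in L^{r'}(\mu)$, and let $\mathscr F\subset\D$ be finite. Form the principal cubes $\mathscr G\subset\mathscr F$: start with the maximal cubes of $\mathscr F$, and for each selected $G$ select the maximal $Q\in\mathscr F$, $Q\subset G$, with $\langle g\rangle_Q^\mu>2\langle g\rangle_G^\mu$. These cover at most half of the measure of $G$. Put $z_G:=\langle g\rangle_G^\mu\,\mu(G)^{1/r'}$ for $G\in\mathscr G$. The Carleson embedding theorem gives $\|z\|_{\ell^{r'}}\lesssim\|g\|_{L^{r'}(\mu)}$. If $G$ is the smallest principal cube containing $Q\in\mathscr F$, then \eqref{lower} shows that
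$$
[g\mu]_Q1_Q\le2\langle g\rangle^\mu_G[\mu]_Q1_Q\lesssim M(z_Gh_G).
$$
Hence
$$
\Big\|\sup_{Q\in\mathscr F}[g\mu]_Q1_Q\Big\|_{X'}\lesssim\Big\|M\Big(\sup_{G\in\mathscr G}z_Gh_G\Big)\Big\|_{X'}\lesssim\T\|g\|_{L^{r'}(\mu)} .
$$
Monotone convergence and \eqref{MW} with $s=\infty$ yield $\N\lesssim\T$.

If $r\ge\max_ip_i$, then all $p_i'/r'\ge1$, and the triangle inequality for these exponents gives
$$
\Big\|\sup_Qz_Qh_Q\Big\|_{X'}^{r'}\le\sum_Qz_Q^{r'}\|h_Q\|_{X'}^{r'} .
$$
So $\T=\sup_Q\|h_Q\|_{X'}$, which is (a).

\subsection*{Part (b)}
The quantity in (b), which we call $\mathcal S$, is a variant of the sequential testing constant of H\"anninen, Hyt\"onen and Li \cite{HHL}. Let $H_Q(t):=\|h_Q(\cdot,t)\|_{p'}$, and let $z$ be finitely supported. Then $\|\sup_Qz_QH_Q\|_{q'}^{q'}$ is the maximum of $\sum_Qz_Q^{q'}\|1_{E_Q}H_Q\|_{q'}^{q'}$ over pairwise disjoint sets $E_Q$. Since $1/q'=1/r'+1/\kappa$, H\"older's inequality and its converse show that $\mathcal S$ is the best constant in
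\begin{equation}\label{seq}
\Big\|\sup_Qz_QH_Q\Big\|_{q'}\le\mathcal S\|z\|_{\ell^{r'}} .
\end{equation}
For each $t$,
$$
\sup_Qz_QH_Q(t)\le\Big\|\sup_Qz_Qh_Q(\cdot,t)\Big\|_{p'}\le\Big(\sum_Q(z_QH_Q(t))^{p'}\Big)^{1/p'}.
$$
The first inequality gives $\mathcal S\le\T$. For the converse we replace the supremum in \eqref{seq} by an $\ell^{p'}$ norm. Self-improvements of this kind are known from the work of Maurey and Pisier, see \cite{Pisier}; we give a proof by max-stable random variables.

Let $\xi$ and $\xi_Q$ be independent, with distribution function $\exp(-\lambda^{-p'})$, $\lambda>0$. For numbers $u_Q\ge0$, the variable $\max_Q\xi_Qu_Q$ has the same law as $\xi\|u\|_{\ell^{p'}}$. Moreover $\mathbb E\xi^{r'}<\infty$, because $r'<p'$. By Minkowski's inequality and \eqref{seq},
$$
\mathbb E\xi\cdot\Big\|\Big(\sum_Q(z_QH_Q)^{p'}\Big)^{1/p'}\Big\|_{q'}
\le\mathbb E\Big\|\sup_Q\xi_Qz_QH_Q\Big\|_{q'}
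\le\mathcal S\,(\mathbb E\xi^{r'})^{1/r'}\|z\|_{\ell^{r'}} .
$$
Thus $\T\lesssim\mathcal S$.

\subsection*{Part (c)}
Let $\vartheta:=q'/p'$, let $\mathcal B$ be the set of $g\ge0$ with $\|g\|_{L^{r'}(\mu)}\le1$, and define
$$
\Phi_g(t):=\sum_Q(\langle g\rangle_Q^\mu)^{p'}[\mu]_Q^{p'}|Q_1|1_{Q_2}(t).
$$
By \eqref{MW} with $s=p'$,
\begin{equation}\label{Phi}
\N^{p'}\simeq\sup_{g\in\mathcal B}\|\Phi_g\|_\vartheta .
\end{equation}
We claim that, for every weight $w$,
\begin{equation}\label{wolff}
\sup_{g\in\mathcal B}\int\Phi_gw\ud t=\sup_{g\in\mathcal B}\sum_Qc_Q(w)(\langle g\rangle_Q^\mu)^{p'}\simeq\W(w).
\end{equation}
For $r=p$ this is the Carleson embedding theorem. For $r<p$, the exponent $r(p-1)/(p-r)$ is conjugate to $r'/p'$. So $\W(w)$ is the supremum of $\sum_Qc_Q(w)\langle h\rangle_Q^\mu$ over $h\ge0$ in the unit ball of $L^{r'/p'}(\mu)$. The two estimates in \eqref{wolff} now follow from
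$$
(\langle g\rangle^\mu_Q)^{p'}\le\langle g^{p'}\rangle^\mu_Q,\qquad
\langle h\rangle_Q^\mu\le\big(\langle(M_\mu h)^{1/p'}\rangle_Q^\mu\big)^{p'} .
$$

If $q=p$, then $\vartheta=1$ and we are done. Otherwise let $e:=q(p-1)/(p-q)$, so that $1/\vartheta+1/e=1$. If $q<p$, then $\vartheta>1$, and (c) follows from \eqref{Phi}, \eqref{wolff} and the duality of $L^\vartheta$ and $L^e$.

Let $q>p$, so that $\vartheta<1$ and $e<0$. If $\int w^e\ud t\le1$, then $\|\Phi_g\|_\vartheta\le\int\Phi_gw\ud t$ by H\"older's inequality. Hence $\N^{p'}\lesssim\W(w)$. For the converse we use Maurey's factorization theorem \cite{Maurey} in the following form. If all finite convex combinations of a family of non-negative functions $\Phi$ have $L^\vartheta$ quasi-norm at most $A$, then there is $v\ge0$ with $\|v\|_{|e|}\le1$ such that $\int\Phi/v\ud t\le A$ for every $\Phi$ in the family (with $0/0=0$).

Suppose that $\N<\infty$. Let $g_i\in\mathcal B$ and $\lambda_i\ge0$ with $\sum_i\lambda_i=1$, and put
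$$
g:=\Big(\sum_i\lambda_i(M_\mu g_i)^{p'}\Big)^{1/p'} .
$$
Then $\|g\|_{L^{r'}(\mu)}\lesssim1$, since $r'\ge p'$. Also $\sum_i\lambda_i(\langle g_i\rangle_Q^\mu)^{p'}\le(\langle g\rangle_Q^\mu)^{p'}$ for every $Q$. Therefore
$$
\Big\|\sum_i\lambda_i\Phi_{g_i}\Big\|_\vartheta\le\|\Phi_g\|_\vartheta\lesssim\N^{p'},
$$
and Maurey's theorem applies to $\{\Phi_g:g\in\mathcal B\}$ with $A\lesssim\N^{p'}$. After enlarging $v$ and normalizing again, we may assume that $0<v<\infty$ everywhere. By \eqref{wolff}, the weight $w=1/v$ satisfies $\W(w)\lesssim\N^{p'}$. \qed

\section{Discussion and open problems}\label{discussion}

Unlike \eqref{defA}, the criterion in Theorem \ref{thm:testing}(c) contains an optimization when $p\ne q$. The next result shows that this reflects the problem itself, which can contain the norm of an arbitrary non-negative matrix. The hypothesis $\alpha>d_2/q$ always holds for the heat potential on $L^q_tL^p_x$.

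\begin{prop}\label{matrices}
Let $m=2$, $r\le p$ and $\alpha>d_2/q$. Let $(A_{il})_{i,l\ge1}$ be a finite non-negative matrix without zero columns. There are finite measures $\mu_l$ with disjoint supports such that, for all $c_l\ge0$,
$$
\N\Big(\sum_lc_l^r\mu_l\Big)\simeq\sup_{\|z\|_{\ell^{r'}}\le1}\Big(\sum_i\Big(\sum_l|A_{il}c_lz_l|^{p'}\Big)^{q'/p'}\Big)^{1/q'} .
$$
The implicit constants do not depend on the matrix or its size.
\end{prop}

\begin{proof}
Suppose that $\nu$ is carried by $\{t=0\}$. The factors $Q_2$ of the cubes with $\nu(Q)>0$ form a single chain, and their measures decrease geometrically. So \eqref{MW} with $s=p'$ and Young's inequality give
\begin{equation}\label{plane}
\|T^*\nu\|_{X'}\simeq\|Z\|_{\ell^{q'}(\Z)},\qquad Z_k:=2^{k\gamma}\Big(\sum_{Q\in\D_k}\nu(Q)^{p'}\Big)^{1/p'} .
\end{equation}
Let $\eta:=\min(\gamma,\alpha-d_2/q)$, let $\Lambda$ be large, and put
$$
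E_l(k):=\max\Big(2^{-\eta k},\ \max_i\Lambda A_{il}2^{-\eta|k-iL|}\Big),\qquad k\ge0,
$$
where the integer $L$ is so large that all $E_l(0)=1$.

Choose cubes $P_l\subset\R^{n_1}$ of generation $0$ with disjoint closures. We construct a probability measure $\nu_l$ on $P_l\times\{0\}$ which gives equal mass to $n_l(k)$ cubes of generation $k$. Write $e_l(k):=2^{k\gamma}n_l(k)^{-1/p}$. If $e_l(k)>E_l(k)$, the mass of each cube is divided equally among its children in $\R^{n_1}$. Otherwise it goes to the child at the lower corner. During $k'$ consecutive steps of the first kind, $e_l$ is multiplied by $\simeq2^{-k'(\alpha-d_2/q)}$; during $k'$ steps of the second kind it is multiplied by $2^{k'\gamma}$. Since $E_l$ changes by a factor of at most $2^\eta$ in each step, we have $e_l\simeq E_l$.

Let $\mu=\sum_lc_l^r\nu_l$ and $\nu=g\mu$, and put $z_l:=c_l^{r-1}\|g\|_{L^{r'}(\nu_l)}$. Then $\|z\|_{\ell^{r'}}=\|g\|_{L^{r'}(\mu)}$. Since $p'\le r'$, H\"older's inequality gives
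$$
Z_k\le\Big(\sum_l(e_l(k)c_lz_l)^{p'}\Big)^{1/p'}\quad(k\ge0),
$$
with equality if $g$ is constant on each $P_l\times\{0\}$. For $k<0$ we have $Z_k\le2^{k\gamma}\sum_lc_lz_l$.

Let $\mathcal M$ be the supremum in the statement. Using only the terms $k=iL$ in \eqref{plane} for the lower bound, and Young's inequality for the upper bound, we get
$$
\Lambda\mathcal M\lesssim\N(\mu)\lesssim\Lambda\mathcal M+\|c\|_{\ell^r}.
$$
As no column vanishes, we can choose $\Lambda$ so that $\|c\|_{\ell^r}\le\Lambda\mathcal M$ for all $c$. Then the measures $\mu_l:=\Lambda^{-r}\nu_l$ are as required.
\end{proof}

When all $c_l=1$, the number $\mathcal M^{p'}$ is the norm of the matrix $(A_{il}^{p'})$ from $\ell^{r'/p'}$ to $\ell^{q'/p'}$. It is determined by the column norms if $q=p$, or if $r=p>q$. These are the cases covered by a single Wolff potential and by testing on single cubes. For all other exponents in the proposition, any criterion for \eqref{trace} must estimate a general matrix norm of this kind.

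For $m\ge3$ our results are less complete. Outside the ranges of Theorem \ref{thm:main}(i) and Theorem \ref{thm:testing}(a), the only characterization that we prove is \eqref{testing}. One case seems particularly close to an explicit answer. The proof of $\N^r\lesssim\A$ used only $\sigma>0$, and the proof of the converse works whenever $p_i>r$ for all $i>j$.

\begin{q}
Let $m\ge3$, $\sigma>0$ and $r<\max_ip_i$, and suppose that $p_i=r$ for some $i>j$. Is \eqref{trace} characterized by a version of \eqref{defA} in which the $L^\infty$ norm in $x_i$ is replaced by a Carleson-type norm?
\end{q}

\begin{thebibliography}{99}

\bibitem{Adams} D.~R. Adams. Traces of potentials arising from translation invariant operators. \emph{Ann. Scuola Norm. Sup. Pisa (3)}, 25:203--217, 1971.

\bibitem{AB} D.~R. Adams and R.~J. Bagby. Translation-dilation invariant estimates for Riesz potentials. \emph{Indiana Univ. Math. J.}, 23:1051--1067, 1974.

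\bibitem{AH} D.~R. Adams and L.~I. Hedberg. \emph{Function spaces and potential theory}. Springer, 1996.

\bibitem{Bagby} R.~J. Bagby. An extended inequality for the maximal function. \emph{Proc. Amer. Math. Soc.}, 48:419--422, 1975.

\bibitem{BP} A.~Benedek and R.~Panzone. The space $L^p$, with mixed norm. \emph{Duke Math. J.}, 28:301--324, 1961.

\bibitem{COV} C.~Cascante, J.~M. Ortega, and I.~E. Verbitsky. Trace inequalities of Sobolev type in the upper triangle case. \emph{Proc. London Math. Soc. (3)}, 80:391--414, 2000.

\bibitem{CS} T.~Chen and W.~Sun. Hardy--Littlewood--Sobolev inequality on mixed-norm Lebesgue spaces. arXiv:1912.03712.

\bibitem{Duren} P.~L. Duren. Extension of a theorem of Carleson. \emph{Bull. Amer. Math. Soc.}, 75:143--146, 1969.

\bibitem{HHL} T.~S. H\"anninen, T.~P. Hyt\"onen, and K.~Li. Two-weight $L^p$-$L^q$ bounds for positive dyadic operators: unified approach to $p\le q$ and $p>q$. \emph{Potential Anal.}, 45:579--608, 2016.

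\bibitem{Hedberg} L.~I. Hedberg. On certain convolution inequalities. \emph{Proc. Amer. Math. Soc.}, 36:505--510, 1972.

\bibitem{Howroyd} J.~D. Howroyd. On dimension and on the existence of sets of finite positive Hausdorff measure. \emph{Proc. London Math. Soc. (3)}, 70:581--604, 1995.

\bibitem{HV} T.~Hyt\"onen and E.~Vuorinen. A two-weight inequality between $L^p(\ell^2)$ and $L^p$. arXiv preprint, 2016.

\bibitem{Jawerth} B.~Jawerth. Some observations on Besov and Lizorkin--Triebel spaces. \emph{Math. Scand.}, 40:94--104, 1977.

\bibitem{JXYZ} R.~Jiang, J.~Xiao, D.~Yang, and Z.~Zhai. Regularity and capacity for the fractional dissipative operator. arXiv:1212.0744.

\bibitem{JS} J.~Johnsen and W.~Sickel. On the trace problem for Triebel--Lizorkin spaces with mixed norms. arXiv:1702.00712.

\bibitem{KS} R.~Kerman and E.~Sawyer. The trace inequality and eigenvalue estimates for Schr\"odinger operators. \emph{Ann. Inst. Fourier}, 36(4):207--228, 1986.

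\bibitem{Krylov} N.~V. Krylov. On parabolic Adams's, the Chiarenza--Frasca theorems, and some other results related to parabolic Morrey spaces. arXiv:2110.09555.

\bibitem{Luecking} D.~H. Luecking. Embedding derivatives of Hardy spaces into Lebesgue spaces. \emph{Proc. London Math. Soc. (3)}, 63:595--619, 1991.

\bibitem{Maurey} B.~Maurey. Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$. \emph{Ast\'erisque}, 11, 1974.

\bibitem{MW} B.~Muckenhoupt and R.~Wheeden. Weighted norm inequalities for fractional integrals. \emph{Trans. Amer. Math. Soc.}, 192:261--274, 1974.

\bibitem{Nguyen} Q.-H. Nguyen. Potential estimates and quasilinear parabolic equations with measure data. arXiv:1405.2587.

\bibitem{Pisier} G.~Pisier. Factorization of operators through $L_{p\infty}$ or $L_{p1}$ and non-commutative generalizations. \emph{Math. Ann.}, 276:105--136, 1986.

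\bibitem{SX} S.~G. Shi and J.~Xiao. A tracing of the fractional temperature field. arXiv:1506.06123.

\end{thebibliography}

\end{document}
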